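\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\H{\mathbb H}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\one{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\title[Partitions into Riesz sequences]{Partitions into Riesz sequences with bounded loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Bessel sequence of unit vectors with Bessel bound $B$ is a union of $B+O(1)$ Riesz sequences. At least $B$ are needed in general, and the best published bound is about $2B$. The lower Riesz bounds have the optimal order, and no localization is assumed. This is a special case of a rounding theorem with the same bounded loss. There each part may be tested against its own sequence of vectors, and the Bessel bound is required only on average over a random selector or a strongly Rayleigh sample. We give applications to restricted invertibility, paving and Gabor systems. The proof rests on a new barrier for stable polynomials which involves second derivatives.
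\end{abstract}

\section{Introduction}

The restricted invertibility theorem of Bourgain and Tzafriri \cite{BT} finds a large well conditioned subfamily in every finite Bessel sequence of unit vectors. We recall it in the form due to Spielman and Srivastava \cite{SS}.

\begin{theorem}[\bf Restricted Invertibility Theorem]\label{thm:BT}
Let $f_1,\dots,f_n$ be unit vectors with Bessel bound $B$, and let $0<\epsilon<1$. There is a set $J\subseteq\{1,\dots,n\}$ such that

\smallskip
\noindent{\rm(1)} $|J|\ge\lfloor(1-\epsilon)n/B\rfloor$,

\smallskip
\noindent{\rm(2)} $\{f_j\}_{j\in J}$ has lower Riesz bound $(1-\sqrt{1-\epsilon})^2$.
\end{theorem}

Casazza and Pfander \cite{CP} carried this result to $\ell_1$-localized sequences in infinite dimensions, with density in place of cardinality. Bownik and van Velthoven \cite{BV} recently found Riesz sequences near the critical density for reproducing kernels, including Gabor systems with arbitrary windows.

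These theorems extract one Riesz sequence, containing almost the proportion $1/B$ of the vectors. The stronger question is whether the whole sequence can be divided into Riesz sequences at the same rate. By the Rado--Horn theorem, it can be divided into $\lceil B\rceil$ linearly independent sets \cite{CCLV}. For Riesz sequences, even the existence of a finite partition was the Feichtinger conjecture, which Marcus, Spielman and Srivastava \cite{MSS} proved by solving the Kadison--Singer problem. Bownik, Casazza, Marcus and Speegle \cite{BCMS} showed that $O(B)$ parts suffice. The best published bound known to us follows from the paving theorem of Leake and Ravichandran \cite{LR}: any $r>B+\sqrt{B^2-B}$ will do. In the other direction, a repeated vector requires $\lfloor B\rfloor$ parts, and for an integer $B\ge2$ even $B$ parts may not be enough \cite{CEKP,CFMT}.

We show that $B+C_0$ parts always suffice, where $C_0$ is a universal constant. Thus the Rado--Horn count holds for Riesz sequences up to a bounded error. We prove more. As in the matroid union theorem, each part may be tested against a different sequence of vectors. Moreover the Bessel bound need only hold on average over a random choice of one vector from each of a family of blocks. Earlier selector theorems \cite{MSS,AO,Bo} give a choice with a controlled Bessel bound, but that step alone loses a term of order at least $\sqrt B$.

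We use the interlacing families and the barrier method of \cite{BSS,MSS}, their extension to strongly Rayleigh measures \cite{AO}, and the mixed determinants of \cite{LR,RS}. The new point is the barrier. We build the expected characteristic polynomial one part at a time. When $x$ parts remain, a step can increase the usual barrier by an amount which costs about $1/x$ parts, and these costs are not summable. We add to the barrier a term made of second derivatives, similar in form to the reaction term in \cite{TAP}. The leading change of the new barrier then has a favourable sign, and the remaining cost is $O(x^{-3/2})$.

Section~\ref{sec:results} fixes the notation and states the results. Section~\ref{sec:barrier} introduces the barrier and proves a concentration theorem for roots. Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:gabor} treats Gabor systems, and Section~\ref{sec:appendix} is an appendix containing the interlacing argument and the proof of optimality.

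\section{Notation and statement of results}\label{sec:results}

Index sets are finite or countable. We write $\|\cdot\|$ for the norm of a vector or an operator, $\|\cdot\|_1$ for the trace norm, and $\preceq$ for the usual order on Hermitian matrices. The principal submatrix of $Y$ indexed by $S$ is $Y_S$.

\begin{definition}
A family $\{f_i\}_{i\in I}$ in a Hilbert space $\H$ has {\bf Bessel bound} $B$ if $\sum_i|\langle f,f_i\rangle|^2\le B\|f\|^2$ for all $f\in\H$. It has {\bf lower Riesz bound} $A$ if
\[
\Big\|\sum_i a_if_i\Big\|^2\ge A\sum_i|a_i|^2
\]
for all finitely supported scalars $a_i$. It is a {\bf Riesz sequence} if it has a finite Bessel bound and a positive lower Riesz bound.
\end{definition}

Our main result is the following rounding theorem.

\begin{theorem}\label{thm:main}
There is a universal constant $C_0$ with the following property. Let $I$ be partitioned into finite blocks, and let $\omega_i\ge0$ be weights with sum $1$ on each block. Let $B>0$, and let $r\ge B+C_0$ be an integer. For $k=1,\dots,r$, let $\{f_{k,i}\}_{i\in I}$ be vectors of norm at least $1$ in a Hilbert space $\H_k$ such that
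\[
\sum_{i\in I}\omega_i|\langle f,f_{k,i}\rangle|^2\le B\|f\|^2\qquad\text{for all }f\in\H_k .
\]
Then there are disjoint sets $I_1,\dots,I_r\subseteq I$ such that

\smallskip
\noindent{\rm(1)} $I_1\cup\dots\cup I_r$ meets each block in exactly one point,

\smallskip
\noindent{\rm(2)} for each $k$, the family $\{f_{k,i}\}_{i\in I_k}$ has lower Riesz bound $2^{-9}(1-B/r)^2$.
\end{theorem}

Theorem~\ref{thm:finite} below extends this to strongly Rayleigh measures. Taking blocks of size one and $r$ copies of the same sequence gives the partition form of restricted invertibility.

\begin{theorem}[\bf Feichtinger's conjecture with $B+O(1)$ parts]\label{thm:feich}
Let $\{f_i\}_{i\in I}$ have Bessel bound $B$, with $\|f_i\|\ge1$ for all $i$. For every integer $r\ge B+C_0$, the family can be partitioned into $r$ Riesz sequences with lower Riesz bound $2^{-9}(1-B/r)^2$.
\end{theorem}

The number of parts is optimal up to the additive constant. The lower Riesz bound is optimal up to the factor $2^{-9}$, as the next statement shows.

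\begin{proposition}\label{prop:optimal}
Let $r>B>1$ with $r$ an integer. There is a finite family of vectors of norm at least $1$, with Bessel bound $B$, which has no partition into $r$ parts with lower Riesz bound $3(1-B/r)^2$.
\end{proposition}

Our $C_0$ is effective but large, and we do not determine its best value.

\begin{corollary}\label{cor}
{\rm(A)} Let $T$ be a bounded operator on $\ell_2(I)$ with $\|Te_i\|\ge1$ for all $i$, and let $0<\epsilon<1$. There are finitely many sets $J_1,\dots,J_r\subseteq I$ such that each $\{Te_i\}_{i\in J_k}$ has lower Riesz bound $2^{-11}\epsilon^2$, and every $i$ lies in at least $(1-\epsilon)r/\|T\|^2$ of the sets.

{\rm(B)} Let $A$ be a positive contraction on $\ell_2(I)$ with diagonal entries at most $1-\delta$, where $\delta>0$, and let $r\ge1/\delta+C_0$ be an integer. There is a partition $I_1,\dots,I_r$ of $I$ with
\[
\|A_{I_k}\|\le1-2^{-9}\delta\Big(1-\frac1{r\delta}\Big)^2,\qquad k=1,\dots,r.
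\]
\end{corollary}

In (A), for the upper density $D^+(a;\cdot)$ of \cite{CP} and any index map $a$, one of the sets satisfies $D^+(a;J_k)\ge(1-\epsilon)D^+(a;I)/\|T\|^2$. This needs no localization, although we do not obtain the uniform density which \cite{CP} provides in the localized case.

For $\lambda=(t,\nu)\in\R^{2d}$, put $\pi(\lambda)\varphi=e^{2\pi i\nu\cdot}\varphi(\cdot-t)$. We write $(\varphi,\Lambda)$ for the {\bf Gabor system} $\{\pi(\lambda)\varphi\}_{\lambda\in\Lambda}$, and $S_0(\R^d)$ for the {\bf Feichtinger algebra} \cite{G}.

\begin{theorem}\label{thm:gabor}
Let $\varphi\in L^2(\R^d)$ with $\|\varphi\|=1$.

{\rm(A)} If $(\varphi,\Lambda)$ is a tight frame and $\Lambda$ has Beurling density $\rho$, then $(\varphi,\Lambda)$ is a union of $\lceil\rho+C_0\rceil$ Riesz sequences.

{\rm(B)} Let $\varphi\in S_0(\R^d)$, and partition $\R^{2d}$ into Borel cells of volume $1/\rho$ and uniformly bounded diameter. There is a set $\Lambda$ with exactly one point in each cell such that $(\varphi,\Lambda)$ is a union of $\lceil\rho+C_0+1\rceil$ Riesz sequences.

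In both cases at least $\rho$ Riesz sequences are necessary.
\end{theorem}

\section{Stable polynomials and a second order barrier}\label{sec:barrier}

A real polynomial is {\bf real stable} if it does not vanish when all its variables lie in the open upper half plane. It is {\bf multi-affine} if it has degree at most one in each variable. We use the following standard facts \cite{BB,BBL,W}.

\smallskip
\noindent(S1) If $A$ is Hermitian and $A_j\succeq0$, then $\det(A-\sum w_jA_j)$ is real stable or zero. The class of such polynomials, real stable or zero, is closed under products, differentiation, fixing a variable at a real value, identifying variables, scaling a variable by a positive number, and the operators $1-\partial_a\partial_b$.

\smallskip
\noindent(S2) If $P$ is real stable, then $\operatorname{Im}(\partial_aP/P)\le0$ wherever all variables lie in the closed upper half plane and $P\ne0$. In particular, $\partial_a\partial_b\log|P|\le0$ at every real point where $P\neq0$.

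\smallskip
\noindent(S3) The homogenization of a real stable polynomial with nonnegative coefficients is real stable.

\smallskip
\noindent(S4) A real rational function which vanishes at infinity and maps the upper half plane into the closed lower half plane has the form $\sum_jc_j/(s+m_j)$, with $m_j$ real and $c_j\ge0$.

\smallskip
Let $\mathcal S$ be the set of multi-affine real stable polynomials in $z_1,\dots,z_n$ which have nonnegative coefficients and depend on every variable. We write $\partial_i=\partial/\partial z_i$, $D_\zeta=\sum\zeta_i\partial_i$ and $\one=(1,\dots,1)$.

A {\bf system} is a family $E=(E_i)_{i=1}^n$ of projections $E_i=v_iv_i^*$, where the $v_i$ are unit vectors in some $\C^d$. With it we associate the matrix of commuting differential operators
\[
\Theta=\sum_{i=1}^nE_i\partial_i .
\]
If $T\succ0$ and $Y=(v_i^*T^{-1}v_l)_{i,l}$, the Cauchy--Binet formula gives
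\begin{equation}\label{eq:CB}
\det(T+\Theta)=\det T\sum_{S\subseteq\{1,\dots,n\}}\det(Y_S)\prod_{i\in S}\partial_i .
\end{equation}
Applying this operator will correspond to adding one part to the partition. For functions of a Hermitian matrix $X$, let $\delta_i$ be the derivative in the direction $-E_i$.

\begin{lemma}\label{lem:stable}
Let $F$ be multi-affine and real stable, and put
\[
P_m(z,X)=\det\Big(X+\sum_{i\le m}E_i\partial_i\Big)F(z).
\]
Then $P_m$ is affine in each $z_l$ and along each $E_l$, and $P_i=(1-\partial_i\delta_i)P_{i-1}$. For $A_j\succeq0$, the polynomial $P_m(z,X-\sum w_jA_j)$ is real stable or zero in $(z,w)$.
\end{lemma}

\begin{proof}
The determinant is affine along rank one directions, so $\det(X+tE_i)=(1-t\delta_i)\det X$. This gives the first two claims. The last follows by induction from (S1): add $E_i$ to the list of the $A_j$, apply $1-\partial_i\delta_i$, and set the new variable to zero.
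\end{proof}

Three consequences will be used often. First, $\det(T+\Theta)$ preserves multi-affine real stable polynomials, unless the image is zero. Second, it maps $\mathcal S$ into $\mathcal S$ when $T\succ0$. Third, by (S2), on a convex set where $P_m\ne0$ the functions $\partial_l\log|P_m|$ and $\delta_l\log|P_m|$ are nonincreasing in $z$ and nondecreasing in $X$.

\begin{definition}
For $F\in\mathcal S$ and $z\in(0,\infty)^n$, put $L=\log F$, $p_l=\partial_lL$ and $h_{il}=-\partial_i\partial_lL$. For a system $E$, put
\[
\Phi=\Theta L=\sum_lp_lE_l,\qquad\Xi=-\Theta^2L=\sum_{i,l}h_{il}E_iE_l .
\]
The {\bf barrier} $N_E(F,x)$ is the value of $\Phi+\Xi$ at $z=x\one$.
\end{definition}

For example, let $d=1$ and $F=z_1\cdots z_n$. Then $N_E(F,x)=n/x+n/x^2$, which equals $1$ when $x$ is close to $n+1$. The term $\Xi$ thus keeps one part in reserve. We will show that this reserve renews itself at every step.

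\begin{lemma}\label{lem:deriv}
Let $F\in\mathcal S$, and evaluate at a point $z$ whose coordinates are all at least $t>0$.

\smallskip
\noindent{\rm(1)} If $\zeta\in\R^n$ and $\|\zeta\|_\infty\le t/2$, then $|p_l(z+\zeta)-p_l(z)|\le2p_l(z)\|\zeta\|_\infty/t$.

\smallskip
\noindent{\rm(2)} If $\zeta^1,\dots,\zeta^j\in\C^n$ have entries of modulus at most $1$, then
\[
|D_{\zeta^1}\cdots D_{\zeta^j}p_l|\le C(j)\,p_l\,t^{-j},\qquad
\|\Theta^kD_{\zeta^1}\cdots D_{\zeta^j}p_l\|_1\le C(j,k)\,p_l\,t^{-j-k}.
\]

\noindent{\rm(3)} $\Xi\succeq0$.

\smallskip
\noindent{\rm(4)} If $\Phi\preceq I$, then $(D_\zeta\Phi)^2\preceq\frac12D_\zeta^2\Phi$ for all $\zeta\in\R^n$.

\smallskip
\noindent{\rm(5)} If $(e_{il})$ is real and symmetric, and $\sum_i|e_{il}|\le\beta p_l$ for all $l$, then $\|\sum e_{il}E_iE_l\|\le\beta\|\Phi\|$.
\end{lemma}

\begin{proof}
Let $\zeta$ be real, and restrict the homogenization of $F$ to the line $s\mapsto s(z,1)+(\zeta,0)$. By (S3) it equals $F(z)\prod_j(s+m_j)$ with $m_j$ real. It has no zeros in the open positive or negative orthant, so $|m_j|\le\|\zeta\|_\infty/t$. Applying (S2) and (S4) on this line and putting $s=1/u$, we obtain
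\begin{equation}\label{eq:stieltjes}
F(z+u\zeta)=F(z)\prod_j(1+m_ju),\qquad p_l(z+u\zeta)=\sum_j\frac{c_j}{1+m_ju},
\end{equation}
with $c_j\ge0$. This gives (1). It also gives $|D_\zeta^jp_l|\le j!\,p_l(\|\zeta\|_\infty/t)^j$, and the first bound in (2) follows by polarization.

For the second bound in (2), take $k\ge1$ and $\|A\|\le1$, and write
\[
\tr(A\Theta^k)=\sum_{i_1,\dots,i_k}(v_{i_k}^*Av_{i_1})(v_{i_1}^*v_{i_2})\cdots(v_{i_{k-1}}^*v_{i_k})\,\partial_{i_1}\cdots\partial_{i_k}.
\]
By Grothendieck's inequality \cite{P}, a matrix of inner products of vectors of norm at most $1$ is $K_G$ times a convex combination of matrices $(\zeta_i\zeta'_l)$ with $|\zeta_i|,|\zeta'_l|\le1$. Apply this to each of the $k$ factors, as in \cite{Bl}. Then $\tr(A\Theta^k)$ is $K_G^k$ times a convex combination of products of $k$ derivatives $D_\zeta$ with $\|\zeta\|_\infty\le1$. So the first bound applies.

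By \eqref{eq:stieltjes}, $F$ is log-concave, so $(h_{il})$ is positive semidefinite. Hence $\Xi$ is a sum of squares of Hermitian matrices, which proves (3).

By \eqref{eq:stieltjes} and the Cauchy--Schwarz inequality, $(D_\zeta p_l)^2\le\frac12p_lD_\zeta^2p_l$. So for unit vectors $\psi,\psi'$,
\[
|\psi'^*(D_\zeta\Phi)\psi|^2\le\Big(\sum_lp_l|v_l^*\psi'|^2\Big)\Big(\frac12\sum_lD_\zeta^2p_l\,|v_l^*\psi|^2\Big)\le\frac12\psi^*(D_\zeta^2\Phi)\psi .
\]
This is (4). Finally, (5) follows from $|\psi^*E_iE_l\psi|\le\frac12(|v_i^*\psi|^2+|v_l^*\psi|^2)$.
\end{proof}

The next lemma controls a single operator $1-\partial_i\delta_i$.

\begin{lemma}\label{lem:three}
Let $P$ be real stable and affine in each of two variables $s,w$. Let $u$ be a third variable. At a real point with $P\ne0$, which we take to have $s=w=0$, denote the derivatives of $\ell=\log|P|$ by
\[
p=\ell_s,\quad q=\ell_w,\quad\kappa=-\ell_{sw},\quad\alpha=-\ell_{su},\quad\beta=-\ell_{wu},\quad\sigma=\ell_{swu}.
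\]
Then $\kappa,\alpha,\beta\ge0$ and $\sigma^2\le4\alpha\beta\kappa$. Moreover,
\begin{gather}
P(s,w)/P(0,0)=1+ps+qw+(pq-\kappa)sw,\label{eq:biaffine}\\
\ell_s(0,w)=p-\frac{\kappa w}{1+qw},\label{eq:pw}\\
\ell_u(s,0)=\ell_u-\frac{\alpha s}{1+ps},\qquad\ell_u(0,w)=\ell_u-\frac{\beta w}{1+qw}.\label{eq:cross}
\end{gather}
\end{lemma}

\begin{proof}
The signs come from (S2). Formula \eqref{eq:biaffine} is Taylor's formula, and it implies \eqref{eq:pw} and \eqref{eq:cross}. Differentiating \eqref{eq:pw} in $u$ and using (S2) gives $\alpha-\sigma t+\beta\kappa t^2\ge0$ for $t=w/(1+qw)$. These values of $t$ are dense in $\R$, so $\sigma^2\le4\alpha\beta\kappa$.
\end{proof}

We now show that the roots of $y\mapsto\det(yI+\Theta-\Phi)F$ are close to zero. In probabilistic terms, this is a two-sided bound for the expected characteristic polynomial of a centred strongly Rayleigh sum; compare the one-sided bound in \cite{AO}.

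\begin{proposition}\label{prop:roots}
Let $F\in\mathcal S$ and $x\ge4$. Let $z^*$ have all coordinates at least $x/2$, and suppose that $\Phi^*=\Phi(z^*)\preceq2I$. If $y$ is real, $y^2\ge2^{16}/x$, and $X$ is Hermitian with $\|X-yI\|\le|y|/4$, then
\[
\big(\det(X+\Theta-\Phi^*)F\big)(z^*)\ne0 .
\]
\end{proposition}

\begin{proof}
Put $p_i^*=p_i(z^*)$, so that $0<p_i^*\le2$. Let
\[
a=\frac{112}{|y|},\qquad\epsilon=\frac{4a}x,\qquad b=16\epsilon,\qquad W_m=\frac{|y|}2I-b\sum_{i\le m}p_i^*E_i .
\]
The hypotheses give $a\le x/4$, $W_m\succeq\frac{|y|}4I$ and $2\epsilon p_i^*/|y|\le\frac12$. Let $\mathcal B_m$ be the convex set of all $(z,X)$ with
\[
z_i=z_i^*\ \ (i\le m),\qquad|z_i-z_i^*|\le a\ \ (i>m),\qquad-W_m\preceq X-yI\preceq W_m .
\]
Put $Q_m=\det\big(X+\sum_{i\le m}E_i(\partial_i-p_i^*)\big)F$. This is a translate in $X$ of the polynomial $P_m$ of Lemma~\ref{lem:stable}. The proposition is the case $m=n$ of the following claim.

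\smallskip
\noindent{\bf Claim.} On $\mathcal B_m$ we have $Q_m\ne0$, and for $l>m$,
\begin{equation}\label{eq:claim}
\big|\partial_l\log|Q_m|-p_l^*\big|\le\epsilon p_l^*,\qquad\big|\delta_l\log|Q_m|\big|\le2/|y| .
\end{equation}

For $Q_0=F(z)\det X$ this follows from Lemma~\ref{lem:deriv}(1) and $\|X^{-1}\|\le2/|y|$. Assume the claim for $m=i-1$. We use the notation of Lemma~\ref{lem:three} for $Q_{i-1}$, with $s$ the increment of $z_i$ and $w$ the increment of $X$ along $-E_i$. Since $Q_i=(1-(\partial_i-p_i^*)\delta_i)Q_{i-1}$, on $\mathcal B_{i-1}$ we have
\begin{equation}\label{eq:ratio}
Q_i/Q_{i-1}=1-(p-p_i^*)q+\kappa\ge\tfrac12 .
\end{equation}
So $Q_i\ne0$ on $\mathcal B_i\subseteq\mathcal B_{i-1}$.

By monotonicity, it suffices to check \eqref{eq:claim} for $Q_i$ at the two corners of $\mathcal B_i$, where $z_l=z_l^*\mp a$ for all $l>i$ and $X=yI\pm W_i$. Fix such a corner. From it, each of the following moves stays in $\mathcal B_{i-1}$:
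\begin{itemize}
\item changing $s$ by at most $a$;
\item changing $w$ by at most $bp_i^*$;
\item changing $w$ by $|y|/4$ in the inward direction.
\end{itemize}
Along the third move $|qw|\le\frac12$, and $\ell_s$ changes by at most $2\epsilon p_i^*$. So \eqref{eq:pw} gives $\kappa\le12\epsilon p_i^*/|y|$.

Let $\partial_u$ be $\partial_l$ or $\delta_l$ with $l>i$. Put $\phi=\partial_u\log|Q_{i-1}|$ and $\phi'=\partial_u\log|Q_i|$. By Lemma~\ref{lem:three},
\[
|\sigma|\le2\sqrt{\alpha\beta\kappa}\le12\alpha/|y|+\beta\epsilon p_i^* .
\]
Differentiating \eqref{eq:ratio}, we find at the corner
\[
|\phi'-\phi|\le2\big|\alpha q+\beta(p-p_i^*)-\sigma\big|\le\frac{28\alpha}{|y|}+4\beta\epsilon p_i^*\le\max\Big\{\frac{\alpha a}2,\frac{\beta bp_i^*}2\Big\}.
\]
Now $Q_{i-1}$ does not vanish along the first two moves, in either direction. So at their endpoints the denominators in \eqref{eq:cross} lie in $(0,2)$. Hence the first move changes $\phi$ by at least $\alpha a/2$, both up and down, and the second changes it by at least $\beta bp_i^*/2$, both up and down. The value of $\phi'$ at the corner therefore lies between two values of $\phi$ on $\mathcal B_{i-1}$. So it satisfies \eqref{eq:claim}.
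\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A random set $R\subseteq\{1,\dots,n\}$ is {\bf strongly Rayleigh} if its generating polynomial $\mathbb E\prod_{i\in R}z_i$ is real stable \cite{BBL}. We prove the following finite form of the main theorem.

\begin{theorem}\label{thm:finite}
Let $R$ be a strongly Rayleigh random set of fixed cardinality. Let $B>0$, and let $r\ge B+C_0$ be an integer. For $k=1,\dots,r$, let $v_{k,1},\dots,v_{k,n}$ be unit vectors in $\C^{d_k}$ with
\[
\mathbb E\sum_{i\in R}v_{k,i}v_{k,i}^*\preceq BI .
\]
Then some possible value of $R$ has a partition $S_1,\dots,S_r$ such that each $\{v_{k,i}\}_{i\in S_k}$ has lower Riesz bound $2^{-9}(1-B/r)^2$.
\end{theorem}

The proof starts at $z=x\one$ with $x$ slightly larger than $B$, and moves $x$ below zero by adding parts. Proposition~\ref{prop:step} lowers $x$ by almost exactly $1$ per part while $x$ is large. Proposition~\ref{prop:end} lowers it by a fixed small amount per part, and is used at the end.

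\subsection{One step of the barrier}

\begin{proposition}\label{prop:step}
There are universal constants $x_0,C_1$ with the following property. Let $F\in\mathcal S$ and $x\ge x_0$. Let $E$ be a system with $N=N_E(F,x)\prec I$, and put
\[
\widetilde F=\det(I-N+\Theta)F\in\mathcal S .
\]
Then for every system $E'$ with $N_{E'}(F,x)\preceq I$,
\[
N_{E'}(\widetilde F,x-1)\preceq N_{E'}(F,x)+C_1x^{-5/2}I .
\]
\end{proposition}

\begin{proof}
We work on the cube $\mathcal Q=\{z\in\R^n:\|z-x\one\|_\infty\le2\}$. All implied constants are universal, and $x_0$ is taken large. By Lemma~\ref{lem:deriv}(1), the values of $p_l$ on $\mathcal Q$ are comparable, and $\Phi\preceq2I$ there. Put
\[
D=D_\one,\qquad M(z)=\Phi(z)-N,\qquad H_l=-\partial_l\Phi=-\Theta p_l .
\]
Lemma~\ref{lem:deriv}(2) and (5) give the following bounds on $\mathcal Q$, for real $\zeta$ with $\|\zeta\|_\infty\le1$:
\begin{gather*}
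\|D_\zeta\Phi\|+\|\Xi\|=O(x^{-1}),\qquad\|D_\zeta^2\Phi\|+\|D_\zeta\Xi\|=O(x^{-2}),\\
\|H_l\|_1=O(p_lx^{-1}),\qquad\|D_\zeta H_l\|_1=O(p_lx^{-2}).
\end{gather*}
The same bounds hold for mixed derivatives. Since $M(x\one)=-\Xi(x\one)$, we also have $\|M\|=O(x^{-1})$. A tilde will mark quantities belonging to $\widetilde F$.

\smallskip
\noindent{\it Step 1: reduction to three power sums.} Let $\Gamma=\Theta-N$. For $z\in\mathcal Q$, the monic polynomial
\[
\chi(y)=\frac{\det(yI+\Gamma)F}F=\prod_{j=1}^d(y+\mu_j)
\]
has real roots by Lemma~\ref{lem:stable}. Proposition~\ref{prop:roots}, with $z^*=z$ and $X=yI+M(z)$, gives $|\mu_j|\le2^8x^{-1/2}\le\frac12$. By Lemma~\ref{lem:stable}, (S2) and (S4), applied in the variable $-y$,
\[
\partial_l\log\chi(y)=-\sum_j\frac{c_j}{y+\mu_j},\qquad c_j\ge0 .
\]
The power sums $s_k=\sum_j\mu_j^k$ are smooth functions of $z$. Expanding at $y=\infty$ gives $\partial_ls_k=-k\sum_jc_j\mu_j^{k-1}$. Now $\chi(1)=\widetilde F/F$, so
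\[
\widetilde p_l-p_l=\partial_l\Big(s_1-\frac{s_2}2+\frac{s_3}3\Big)+\sum_j\frac{c_j\mu_j^3}{1+\mu_j}.
\]
All the $c_j$ are nonnegative, so the last sum is at most a multiple of $x^{-1/2}\sum_jc_j\mu_j^2$ in modulus. Hence
\begin{equation}\label{eq:three}
\widetilde p_l=p_l+\partial_l\Big(s_1-\frac{s_2}2+\frac{s_3}3\Big)+O\big(x^{-1/2}|\partial_ls_3|\big).
\end{equation}

\smallskip
\noindent{\it Step 2: the power sums.} Put $\tau_k=(\tr\Gamma^k)F/F$. As formal series in $\theta$,
\[
\det(I+\theta\Gamma)=e^{\theta\tr\Gamma}\Big(1-\frac{\theta^2}2\tr\Gamma^2+\frac{\theta^3}3\tr\Gamma^3+\cdots\Big).
\]
Since the $v_i$ are unit vectors, $\tr\Gamma=D-\tr N$. Thus $e^{\theta\tr\Gamma}$ is $e^{-\theta\tr N}$ times the translation by $\theta\one$. Apply the series to $F$, divide by $F$, and compare logarithms with $\sum_j\log(1+\theta\mu_j)$. This gives
\[
s_1=DL-\tr N,\qquad s_2=\tau_2-D^2L,\qquad s_3=\tau_3-\tfrac32D\tau_2+\tfrac12D^3L .
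\]
Conjugating $\Gamma$ by $F$ gives the operator $M+\Theta$, and $\Theta M=-\Xi$. Therefore
\[
\tau_2=\tr M^2+\tr\Theta^2L,\qquad\tau_3=\tr M^3-3\tr(M\Xi)+\tr\Theta^3L .
\]
We have $\partial_lM=-H_l$ and $\partial_l\Xi=-\Theta^2p_l$. The bounds above and Lemma~\ref{lem:deriv}(2) now give
\begin{align*}
\partial_l\tau_2&=-2\tr(MH_l)+\tr\Theta^2p_l,\\
D\partial_l\tau_2&=-2\tr\big((DM)H_l\big)+O(p_lx^{-3}),\\
\partial_l\tau_3&=3\tr(\Xi H_l)+O(p_lx^{-3}).
\end{align*}
In particular, $\partial_ls_3=O(p_lx^{-2})$. When we substitute in \eqref{eq:three}, the terms $p_l+Dp_l+\frac12D^2p_l+\frac16D^3p_l$ form the Taylor polynomial of $p_l(z+\one)$. So
\[
\widetilde p_l(z)=p_l(z+\one)+\tr\big((M+DM+\Xi)H_l\big)-\tfrac12\tr\Theta^2p_l+O(p_lx^{-5/2}).
\]
Take $z=(x-1)\one+\zeta$ with $\zeta$ real and $\|\zeta\|_\infty\le1$. Then
\[
(M+DM+\Xi)(z)=M(x\one+\zeta)+\Xi(x\one)+O(x^{-2})=-\sum_i\zeta_iH_i(x\one)+O(x^{-2}).
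\]
The constant term cancels here because $N$ contains $\Xi$. From now on, functions written without an argument are evaluated at $x\one$. We have proved
\begin{equation}\label{eq:key}
\begin{split}
\widetilde p_l\big((x-1)\one+\zeta\big)={}&p_l(x\one+\zeta)-\tfrac12\tr\Theta^2p_l\\
&-\sum_i\zeta_i\tr(H_iH_l)+O(p_lx^{-5/2}).
\end{split}
\end{equation}

\smallskip
\noindent{\it Step 3: the new barrier.} Let $\{A_\alpha\}$ be an orthonormal basis of the Hermitian $d\times d$ matrices for the trace inner product. Each $D_\alpha=\tr(A_\alpha\Theta)$ is a derivative in a real direction, and
\[
\tr\Theta^2=\sum_\alpha D_\alpha^2,\qquad\tr(H_iH_l)=\sum_\alpha D_\alpha p_i\,D_\alpha p_l .
\]
Putting $\zeta=0$ in \eqref{eq:key} gives
\begin{equation}\label{eq:newp}
\widetilde p_l\big((x-1)\one\big)=p_l-\tfrac12\sum_\alpha D_\alpha^2p_l+O(p_lx^{-5/2}).
\end{equation}
In particular, the left side is $O(p_l)$. Next, subtract \eqref{eq:key} for $-\zeta$ from \eqref{eq:key} for $\zeta$. Lemma~\ref{lem:deriv} applies to both $F$ and $\widetilde F$, so the central differences of $p_l$ and $\widetilde p_l$ agree with their derivatives along $\zeta$ up to $O(p_lx^{-3})$. Since $\zeta$ is an arbitrary real vector with $\|\zeta\|_\infty\le1$, we obtain
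\begin{equation}\label{eq:newh}
\widetilde h_{il}\big((x-1)\one\big)=h_{il}+\sum_\alpha D_\alpha p_i\,D_\alpha p_l+e_{il},\qquad\sum_i|e_{il}|=O(p_lx^{-5/2}).
\end{equation}
The matrix $(e_{il})$ is symmetric, because the other terms are.

Let $\Phi'=\sum p_lE_l'$, so that $\Phi'\preceq I$. Multiply \eqref{eq:newp} by $E_l'$ and \eqref{eq:newh} by $E_i'E_l'$, and sum. By Lemma~\ref{lem:deriv}(5),
\[
N_{E'}(\widetilde F,x-1)=N_{E'}(F,x)+\sum_\alpha\Big((D_\alpha\Phi')^2-\tfrac12D_\alpha^2\Phi'\Big)+O(x^{-5/2}).
\]
Every term of the sum is negative semidefinite by Lemma~\ref{lem:deriv}(4).
\end{proof}

\subsection{Crossing zero}

\begin{proposition}\label{prop:end}
Let $x\in\R$ and $c=1/32$. Let $F$ be multi-affine, real stable and positive on $[x,\infty)^n$. Put $p_i^*=\partial_i\log F(x\one)$, and let $E$ be a system with $\sum p_i^*E_i\preceq I$. Then $\widetilde F=\det(8I+\Theta)F$ satisfies

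\smallskip
\noindent{\rm(1)} $\widetilde F$ is multi-affine, real stable and positive on $[x-c,\infty)^n$,

\smallskip
\noindent{\rm(2)} $\partial_l\log\widetilde F\big((x-c)\one\big)\le p_l^*$ for all $l$.
\end{proposition}

\begin{proof}
An affine function which is positive on a right half line is nondecreasing, so $0\le p_i^*\le1$. Put $X_m=8I+8\sum_{i>m}p_i^*E_i\preceq16I$. Let $\mathcal C_m$ be the set of all $(z,X)$ with
\[
z_i\ge x-c\ \ (i\le m),\qquad z_i\ge x\ \ (i>m),\qquad0\prec X\preceq X_m .
\]
Let $\xi_m$ be its corner, where $z$ is least and $X=X_m$. With $P_m$ as in Lemma~\ref{lem:stable}, we claim that on $\mathcal C_m$
\[
P_m>0,\qquad\partial_l\log P_m\le p_l^*\ \ (\text{all }l),\qquad\delta_l\log P_m\le-2c\ \ (l>m).
\]
The case $m=n$ proves the proposition. Given positivity, monotonicity reduces the last two inequalities to the corner $\xi_m$. The case $m=0$ is then clear.

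Assume the claim for $m=i-1$. Use the notation of Lemma~\ref{lem:three} for $P_{i-1}$ as before, and put $o=-q$. On $\mathcal C_{i-1}$ we have $0\le p\le p_i^*$ and $o\ge2c$, so
\[
P_i(z-ce_i,X)=\big(1+p(o-c)+\kappa\big)P_{i-1}(z,X)\ge P_{i-1}(z,X).
\]
Hence $P_i>0$ on $\mathcal C_i$. Since $\partial_iP_i=\partial_iP_{i-1}$ does not depend on $z_i$, we also get $\partial_i\log P_i\le p_i^*$ there.

Now work at $\xi_{i-1}$. For $0\le w<8$, the move along $-wE_i$ stays in $\mathcal C_{i-1}$, so $\ell_s(0,w)\ge0$ and $0<1-ow\le1$. By \eqref{eq:pw}, $\kappa\le p_i^*/8$. The corner $\xi_i$ is reached by taking $s=-c$ and $w=8p_i^*$. By \eqref{eq:biaffine},
\[
\frac{P_i(\xi_i)}{P_{i-1}(\xi_{i-1})}=1-cp-ow+(1+cw)(po+\kappa).
\]
Let $\partial_u$ be $\partial_l$ with $l\ne i$, or $\delta_l$ with $l>i$. Keeping $c$ and $w$ fixed, the $u$-derivative of this ratio is
\begin{multline*}
c\alpha-w\beta+(1+cw)(-o\alpha+p\beta-\sigma)\\
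\le-(1+cw)\Big[(o-c)\alpha+\Big(\frac w{1+cw}-p\Big)\beta+\sigma\Big].
\end{multline*}
Here $o-c\ge1/32$. Since $cw\le1/4$, the coefficient of $\beta$ is at least $5p_i^*$. The product of the two coefficients is therefore at least $\kappa$, so the bracket is at least $2\sqrt{\alpha\beta\kappa}+\sigma\ge0$. Thus $\partial_u\log P_i(\xi_i)\le\partial_u\log P_{i-1}(\xi_{i-1})$, which completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

Fix $x_*\ge\max\{x_0,2\}$ so large that
\begin{equation}\label{eq:summable}
\sum_{j\ge0}2C_1(x_*+j/2)^{-3/2}\le\tfrac12 ,
\end{equation}
and put $C_0=128x_*+4$. Let $s=r-B$ and $\epsilon=s/(2r)\le\frac12$. Write $N_k$ and $\Theta_k$ for the barrier and the operator of the $k$-th system. After discarding the indices which never occur in $R$, the generating polynomial $F$ of $R$ lies in $\mathcal S$.

At $z=x\one$, homogeneity gives $p_l=\mathbb P(l\in R)/x$ and $\sum_ih_{il}=p_l/x$. Also $h_{il}\ge0$ by (S2). So Lemma~\ref{lem:deriv}(5) yields, for $x>1$,
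\[
N_k(F,x)\preceq\frac Bx\Big(1+\frac1x\Big)I\preceq\frac B{x-1}I .
\]
Start with $F_0=F$ and $y_0=1+B/(1-\epsilon)$, noting that $y_0\le1+B+s/2$. We will maintain
\begin{equation}\label{eq:invariant}
F_j\in\mathcal S,\qquad N_k(F_j,y_j)\preceq(1-\epsilon)I\quad\text{for all }k .
\end{equation}
As long as $y_j\ge x_*$, put
\begin{gather*}
T_{j+1}=I-N_{j+1}(F_j,y_j)\succeq\epsilon I,\qquad\lambda_j=1+2C_1y_j^{-5/2},\\
F_{j+1}(z)=\big(\det(T_{j+1}+\Theta_{j+1})F_j\big)(z/\lambda_j),\qquad y_{j+1}=\lambda_j(y_j-1).
\end{gather*}
The dilation divides $\Phi$ by $\lambda_j$ and $\Xi$ by $\lambda_j^2$. So Proposition~\ref{prop:step} gives
\[
N_k(F_{j+1},y_{j+1})\preceq\frac{1-\epsilon+C_1y_j^{-5/2}}{\lambda_j}I\preceq(1-\epsilon)I ,
\]
and \eqref{eq:invariant} is preserved. Moreover,
\[
1\le y_{j+1}\le y_j-1+2C_1y_j^{-3/2}\le y_j-\tfrac12 .
\]
By \eqref{eq:summable}, any number $m$ of such steps satisfies $1\le y_m\le y_0-m+\frac12$ and $\lambda_0\cdots\lambda_{m-1}\le2$. Hence the process stops, with $y_m<x_*$, after $m\le B+s/2+1<r$ steps.

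Apply Proposition~\ref{prop:end} with each of the remaining $r-m\ge s/2-1$ systems. Its hypothesis holds at first by \eqref{eq:invariant} and Lemma~\ref{lem:deriv}(3), and it persists because the numbers $p_l^*$ do not increase. The resulting polynomial is positive at $t\one$ for all
\[
t\ge x_*-\frac{s/2-1}{32},
\]
and so for all $t\ge-s/128$, since $s\ge C_0$.

A dilation by $\lambda$ replaces each earlier $T_k$ by $T_k/\lambda$, up to a positive factor, and multiplies the homogeneous polynomial $F$ by a constant. So the final polynomial is a positive multiple of
\[
\prod_{k=1}^r\det(T_k'+\Theta_k)\,F,\qquad\text{where }T_k'\succeq\frac\epsilon2I .
\]
By Lemma~\ref{lem:interlace}, some possible value of $R$ has a partition $S_1,\dots,S_r$ such that each $\{(T_k')^{-1/2}v_{k,i}\}_{i\in S_k}$ has lower Riesz bound $s/(128r)$. Then $\{v_{k,i}\}_{i\in S_k}$ has lower Riesz bound
\[
\frac\epsilon2\cdot\frac s{128r}=2^{-9}\Big(\frac sr\Big)^2 .
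\]
This proves Theorem~\ref{thm:finite}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

We may assume that the spaces are complex. Normalizing the vectors preserves the hypothesis, and a lower Riesz bound for the normalized vectors is also one for the original vectors.

Take finitely many blocks, and choose one index from each, independently, with probabilities $\omega_i$. The generating polynomial of this random set is a product of linear forms with nonnegative coefficients, so it is real stable. Theorem~\ref{thm:finite} therefore gives Theorem~\ref{thm:main} for these blocks. In general, a solution assigns to each block one of its points and one of $r$ labels. These assignments form a compact product of finite sets, and each inequality required in (2) involves only finitely many blocks. Compactness completes the proof of Theorem~\ref{thm:main}.

For Corollary~\ref{cor}(A), let $B=\|T\|^2$ and repeat each vector $Te_i$ exactly $m$ times. Put $r=\lfloor mB/(1-\epsilon)\rfloor$. For large $m$ we have $r\ge mB+C_0$ and $1-mB/r\ge\epsilon/2$, so Theorem~\ref{thm:feich} applies. No part contains two copies of the same vector. Thus each $i$ lies in exactly $m\ge(1-\epsilon)r/B$ parts.

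For (B), apply Theorem~\ref{thm:feich} to $f_i=\delta^{-1/2}(I-A)^{1/2}e_i$, with $B=1/\delta$.\hfill$\square$

\section{Gabor systems and the proof of Theorem~\ref{thm:gabor}}\label{sec:gabor}

We use two facts from the density theory of Gabor systems; see \cite{BCHL,H}. If $(\varphi,\Lambda)$ is a tight frame and $\|\varphi\|=1$, then its frame bound equals the Beurling density of $\Lambda$. If $(\varphi,\Lambda)$ is a Riesz sequence, then $\Lambda$ has upper Beurling density at most $1$.

\begin{proof}[Proof of Theorem~\ref{thm:gabor}]
Part (A) follows from the first fact and Theorem~\ref{thm:feich}.

For (B), let $E(\lambda)$ be the orthogonal projection onto $\pi(\lambda)\varphi$. It depends continuously on $\lambda$ in the operator norm, and $\int E(\lambda)\,d\lambda=I$ weakly \cite{G}. Enumerate the cells. Divide the $j$-th cell into finitely many nonempty Borel pieces on which $E(\lambda)$ varies by at most $2^{-j}$ in norm. Choose a point $\lambda_i$ in each piece, and let $\omega_i$ be $\rho$ times the volume of that piece. The weights in each cell add up to $1$, and
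\[
\sum_i\omega_iE(\lambda_i)\preceq\Big(\rho+\sum_{j\ge1}2^{-j}\Big)I=(\rho+1)I .
\]
Theorem~\ref{thm:main} gives a set $\Lambda$ with one point in each cell, and a partition of $(\varphi,\Lambda)$ into $\lceil\rho+C_0+1\rceil$ families with positive lower Riesz bounds. Each unit ball meets a bounded number of cells. Since $\varphi\in S_0(\R^d)$, it follows that $(\varphi,\Lambda)$ is a Bessel sequence \cite{G}. So the parts are Riesz sequences.

In both (A) and (B), the set $\Lambda$ has Beurling density $\rho$. Upper density is subadditive, so the second fact shows that at least $\rho$ parts are necessary.
\end{proof}

\section{Appendix}\label{sec:appendix}

The first lemma is the usual passage from an expected characteristic polynomial to a single outcome, as in \cite{MSS,AO,LR}.

\begin{lemma}\label{lem:interlace}
Let $R$ and $v_{k,i}$ be as in Theorem~\ref{thm:finite}, let $F$ be the generating polynomial of $R$, and let $T_k\succ0$. Suppose that $\prod_k\det(T_k+\Theta_k)F$ does not vanish at $t\one$ for any $t\ge-r\gamma$. Then some possible value of $R$ has a partition $S_1,\dots,S_r$ such that each $\{T_k^{-1/2}v_{k,i}\}_{i\in S_k}$ has lower Riesz bound $\gamma$.
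\end{lemma}

\begin{proof}
Let $Y_k$ be the Gram matrix of $\{T_k^{-1/2}v_{k,i}\}_i$. By \eqref{eq:CB}, the value of $\prod_k\det(T_k+\Theta_k)F$ at $rt\one$ is a positive multiple of
\begin{equation}\label{eq:expected}
\mathbb E\sum_{S_1,\dots,S_r}\ \prod_{k=1}^r\det\big(tI+(Y_k)_{S_k}\big),
\end{equation}
where the sum runs over the ordered partitions of $R$. Its real roots are less than $-\gamma$.

We use the interlacing principle \cite[Section 3]{MSS}. Suppose that finitely many polynomials have the same degree and positive leading coefficients, and that all their convex combinations have real roots. Then one of them has largest root at most the largest root of their sum.

First write $F=F^0+z_iF^1$, where $F^0$ and $F^1$ do not involve $z_i$. By (S1), every nonzero nonnegative combination of $F^0$ and $z_iF^1$ is real stable. By Lemma~\ref{lem:stable}, the corresponding polynomial \eqref{eq:expected} has real roots. So we can condition on $i\in R$ or on $i\notin R$ without increasing the largest root. Doing this for each $i$ fixes $R$.

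Next, give the indices $i\in R$ independent random labels $k$, with arbitrary distributions. Let $w_i$ be the vector $T_k^{-1/2}v_{k,i}$, placed in the $k$-th summand of $\bigoplus_k\C^{d_k}$. Up to a fixed power of $t$, the product in \eqref{eq:expected} equals $\det(tI+\sum w_iw_i^*)$. Its expectation has real roots by \cite[Section 4]{MSS}. Starting from uniform labels, we can therefore fix the labels one at a time without increasing the largest root. For the resulting partition, all eigenvalues of the matrices $(Y_k)_{S_k}$ exceed $\gamma$.
\end{proof}

It remains to show that the lower Riesz bound has the right order. This is a standard random matrix argument.

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
Put $\beta=1/r$ and
\[
\lambda(\alpha)=\big(\sqrt{\alpha(1-\beta)}-\sqrt{\beta(1-\alpha)}\big)^2 .
\]
We have
\[
B\lambda(1/B)=\frac{(\sqrt{r-1}-\sqrt{B-1})^2}r\le2\Big(1-\frac Br\Big)^2 .
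\]
So we can fix $\alpha\in(1/B,1)$ and $\lambda'>\lambda(\alpha)$ with $B\lambda'<3(1-B/r)^2$.

Let $P$ be a uniformly random orthogonal projection of rank $\lfloor\alpha n\rfloor$ on $\C^n$, and put $f_i=\sqrt B\,Pe_i$. These vectors have Bessel bound $B$. With probability tending to one, all of them have norm at least $1$.

Fix a set $S$ with $|S|=\lceil\beta n\rceil$. By Wachter's theorem \cite{Wa}, the eigenvalue distribution of $P_S$ converges to a law whose support begins at $\lambda(\alpha)$. Hence the mean of
\[
\frac1n\tr(\lambda'I-P_S)_+
\]
tends to a positive limit. As a function of the unitary matrix defining $P$, this quantity is $2n^{-1/2}$-Lipschitz for the Hilbert--Schmidt norm. By concentration on the unitary group \cite[Section 4.4]{AGZ}, it vanishes with probability at most $e^{-c'n^2}$ for large $n$, where $c'>0$ does not depend on $n$.

There are at most $2^n$ such sets $S$. So for large $n$, there is a $P$ for which all $\|f_i\|\ge1$ and every such $P_S$ has an eigenvalue below $\lambda'$. In any partition into $r$ parts, one part contains such a set $S$, and its lower Riesz bound is less than $B\lambda'$.
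\end{proof}

\end{document}
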